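\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{{p_s^\ast}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Critical fractional $p$-Laplacian problems\\ by iteration and the Borsuk--Ulam theorem\thanks{{\em MSC2020:} Primary 35R11, 35B33, Secondary 47J25
\newline \indent\; {\em Key Words and Phrases:} fractional $p$-Laplacian, critical growth, vanishing potentials, inverse iteration, Borsuk--Ulam theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the existence theorems of Perera, Squassina and Yang for a critical fractional $p$-Laplacian equation in $\R^N$ whose potentials may vanish at infinity. The solution is a weak cluster point of a sequence of convex minimizations, started at a point supplied by the Borsuk--Ulam theorem. One argument covers both the mountain pass case and the linking case. It uses no index theory, higher eigenvalues, deformation lemma or minimax theorem.
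\end{abstract}

\section{Introduction and main results}

Let $1<p<\infty$, $0<s<1$ and $N>sp$. The fractional $p$-Laplacian
\[
(-\Delta)_p^s\, u(x) = 2\ \mathrm{P.V.}\!\int_{\R^N} \frac{|u(x)-u(y)|^{p-2}\,(u(x)-u(y))}{|x-y|^{N+sp}}\, dy
\]
has critical exponent $\ps = Np/(N-sp)$. Equations in $\R^N$ driven by such operators lose compactness at infinity, and this can be remedied by comparing the potentials there. For $p=2$, see Alves and Souto \cite{AS} in the local case and do \'O et al.\ \cite{DMS} in the fractional case.

For general $p$, Perera et al.\ \cite{PSY} studied
\begin{equation} \label{eq}
(-\Delta)_p^s\, u + V(x)\,|u|^{p-2}u = \lambda K(x)\,|u|^{p-2}u + \mu L(x)\,|u|^{q-2}u + |u|^{\ps-2}u \quad \text{in } \R^N,
\end{equation}
with $p<q<\ps$, $\lambda\in\R$ and $\mu>0$, and found a nontrivial solution for each $\lambda$ and all large $\mu$. Below the first eigenvalue they apply the mountain pass theorem to a truncated functional. For the other values of $\lambda$ they use the cohomological index of Fadell and Rabinowitz \cite{FR}, the eigenvalues and index computations of \cite{PAO}, and a generalized linking theorem. This index is still used for related critical problems (see, e.g., \cite{P,GRMP}).

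A lighter method for odd critical problems in bounded domains is due to Silva and Xavier \cite{SX}, and Fiscella et al.\ \cite{FMS} used it for the fractional Laplacian. It rests on the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR}. It therefore needs an equivariant deformation lemma, a minimax scheme, an analysis of Palais--Smale sequences and the Borsuk--Ulam theorem. Here we prove the results of \cite{PSY} with only the last of these four ingredients.

Throughout, $V$, $K$, $L$ are continuous and positive on $\R^N$, and
\begin{description}
\item[$(H)$] $K(x)/V(x)\to0$ and $L(x)/V(x)^\theta\to0$ as $|x|\to\infty$, where
\[
\theta = \frac{\ps-q}{\ps-p} = \frac{Np-(N-sp)q}{sp^2} \in (0,1).
\]
\end{description}
This is hypothesis $(H_2)$ of \cite{PSY}. Their hypothesis $(H_1)$, that $K$ and $L$ are bounded, will not be needed. We write $|\cdot|_r$ for the norm of $L^r(\R^N)$ and $|\cdot|_{r,W}$ for that of $L^r_W = L^r(\R^N, W dx)$. We also put
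\[
\delta u(x,y) = u(x)-u(y), \qquad d\nu = \frac{dx\,dy}{|x-y|^{N+sp}}, \qquad [u]^p = \int_{\R^{2N}} |\delta u|^p\, d\nu .
\]
The energy space is
\[
X = \big\{u\in L^{\ps}(\R^N) : \norm{u}<\infty\big\}, \qquad \norm{u}^p = [u]^p + |u|_{p,V}^p .
\]
Hypothesis $(H)$ serves to give the following embeddings. They come from \cite{PSY}, and we include the short proof.

\begin{proposition} \label{compact}
The embeddings of $X$ in $L^p_K$ and in $L^q_L$ are compact.
\end{proposition}

The functional $\norm{\cdot}^p/p$ is of class $C^1$ on $X$, with derivative
\[
A(u)\,v = \int_{\R^{2N}} |\delta u|^{p-2}\,\delta u\ \delta v\, d\nu + \int_{\R^N} V\,|u|^{p-2}u\,v\, dx .
\]
By Proposition \ref{compact}, the functionals
\[
G(u) = \frac{\lambda}{p}\,|u|_{p,K}^p + \frac{\mu}{q}\,|u|_{q,L}^q + \frac{1}{\ps}\,|u|_{\ps}^{\ps}, \qquad \Phi(u) = \frac1p\,\norm{u}^p - G(u)
\]
are also $C^1$. By a solution of \eqref{eq} we mean a weak solution, that is, a $u\in X$ with $A(u)=G'(u)$.

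For $u\in X$, let $Tu$ be the minimizer of the coercive, strictly convex functional $v\mapsto \norm{v}^p/p - G'(u)\,v$. Equivalently, $Tu$ is the only element of $X$ with
\begin{equation} \label{T}
A(Tu) = G'(u).
\end{equation}
Using the Sobolev inequality, we fix $R>0$, independent of $\lambda$ and $\mu$, such that
\begin{equation} \label{R}
|u|_{\ps}^{\ps} \le \tfrac12\,\norm{u}^p \quad \text{whenever } \norm{u}\le R.
\end{equation}
Solutions will come from orbits of $T$ through the following criterion.

\begin{proposition} \label{orbit}
Let $\lambda\ge0$. If an orbit $u_n = T^nu_0$ satisfies
\[
\sup_n\, \norm{u_n}\le R, \qquad \inf_n\, \Phi(u_n)>0,
\]
then some subsequence tends, weakly in $X$ and a.e., to a nontrivial solution of \eqref{eq}.
\end{proposition}

Set $\lambda_1 = \inf_{u\in X\setminus\{0\}} \norm{u}^p/|u|_{p,K}^p$, which is positive by Proposition \ref{compact}. We prove the two main theorems of \cite{PSY}.

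\begin{theorem} \label{thm1}
Suppose that $(H)$ holds. For each $\lambda<\lambda_1$ there is $\mu^\ast(\lambda)>0$ such that \eqref{eq} has a positive solution whenever $\mu\ge\mu^\ast(\lambda)$.
\end{theorem}

\begin{theorem} \label{thm2}
Suppose that $(H)$ holds. For each $\lambda\ge\lambda_1$ there is $\mu^\ast(\lambda)>0$ such that \eqref{eq} has a nontrivial solution whenever $\mu\ge\mu^\ast(\lambda)$.
\end{theorem}

The map $T$ is odd and does not increase $\Phi$. The key observation is that an orbit of low energy that leaves the ball of radius $R$ never comes back (Lemma \ref{noreturn}). Hence the two bounds required in Proposition \ref{orbit} pass from any iterate to all earlier ones. The Borsuk--Ulam theorem achieves them at any prescribed iterate, and compactness in finite dimensions then gives one starting point that works for all iterates.

Several of the ideas are borrowed. The iteration and its descent inequality are those of the DC algorithm of Pham Dinh and Le Thi \cite{PL}. Its homogeneous version is inverse iteration, as in Hynd and Lindgren \cite{HL} and Ercole \cite{E}, who also compares the limits of consecutive iterates. Maps like $T$ are auxiliary tools in \cite{BL,DL,PSY}. Choosing a starting point by applying Borsuk's theorem to the iterates goes back to Buslaev and Tikhomirov \cite{BT}, who treated homogeneous eigenvalue problems on an interval. The pair of subspaces used in Section \ref{proofs} is that of the symmetric mountain pass theorem \cite{AR,SX}. Our contribution is to show that, thanks to Lemma \ref{noreturn} and Proposition \ref{orbit}, the plain iteration suffices for the nonhomogeneous and noncompact problem \eqref{eq}.

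\section{Tools from topology and convexity}

Our only topological tool is the following (see, e.g., \cite[Corollary 4.2]{D}).

\begin{theorem}[Borsuk--Ulam] \label{BU}
Let $E$ be a real normed space of dimension $k+1$, and let $U\subset E$ be a bounded symmetric open set containing $0$. Then every odd continuous map $\partial U\to\R^k$ has a zero.
\end{theorem}

For $k=0$ this just says that $\partial U\ne\emptyset$. We also use three standard facts. The letter $C$ denotes constants that do not depend on $\mu$.

\begin{description}
\item[$(F_1)$] We have $|u|_{\ps}\le C\,[u]$ on $X$, and for each ball $B$ the restriction map $X\to L^q(B)$ is compact. See \cite[Theorem 6.5 and Corollary 7.2]{DPV}. The inequality passes from $W^{s,p}(\R^N)$ to $X$ by applying it to $(|u|-\eps)^+$.
\item[$(F_2)$] Through $u\mapsto(\delta u,u)$, the Banach space $X$ is isometric to a subspace of an $L^p$ space. Thus it is reflexive, and $u_j\wto u$ together with $\norm{u_j}\to\norm{u}$ implies $u_j\to u$. Moreover $A(u)\,u=\norm{u}^p$, and $A(u)\,v\le\norm{u}^{p-1}\norm{v}$ by H\"older's inequality.
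\item[$(F_3)$] In an $L^r$ space with $1<r<\infty$, a bounded sequence that converges a.e.\ converges weakly to the same limit.
\end{description}

Convexity takes the place of a deformation lemma. Let $\lambda\ge0$. Then $G(u)=\int F(x,u)\,dx$ with $F(x,t)$ strictly convex and $C^1$ in $t$. So the integrand in
\begin{align*}
D(u,v) &:= G(v)-G(u)-G'(u)\,(v-u)\\
&\phantom{:}= \int_{\R^N} \big(F(x,v)-F(x,u)-F_t(x,u)\,(v-u)\big)\, dx
\end{align*}
is nonnegative and vanishes only where $u=v$. By definition $Tu$ minimizes $v\mapsto\Phi(v)+D(u,v)$, since this differs from $\norm{v}^p/p-G'(u)\,v$ by a constant. Comparing with $v=u$, we get
\begin{equation} \label{descent}
\Phi(Tu) \le \Phi(Tu) + D(u,Tu) \le \Phi(u).
\end{equation}

\section{Preliminaries}

This section contains the proofs of the two propositions and of a minimum principle.

\begin{proof}[Proof of Proposition \ref{compact}]
Given $\eps>0$, choose a ball $B$ outside which $K\le\eps V$ and $L\le\eps V^\theta$. Since $q=\theta p+(1-\theta)\ps$, H\"older's inequality and $(F_1)$ give $\int V^\theta|u|^q\,dx \le |u|_{p,V}^{\theta p}\,|u|_{\ps}^{(1-\theta)\ps}\le C\norm{u}^q$. As $K$ and $L$ are bounded on $B$,
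\begin{equation} \label{tail}
|u|_{p,K}^p \le \eps\,\norm{u}^p + C_\eps\int_B |u|^p\,dx, \qquad |u|_{q,L}^q \le C\eps\,\norm{u}^q + C_\eps\int_B |u|^q\,dx,
\end{equation}
with $C$ independent of $\eps$. If $u_j\wto0$ in $X$, the integrals over $B$ tend to $0$ by $(F_1)$. Since $\eps$ is arbitrary, $u_j\to0$ in $L^p_K$ and in $L^q_L$.
\end{proof}

In particular, if $u_j\wto u$ in $X$, then along a subsequence
\begin{equation} \label{weak}
u_j\to u \ \text{ a.e.}, \qquad A(u_j)\,v\to A(u)\,v, \qquad G'(u_j)\,v\to G'(u)\,v \quad \forall v\in X.
\end{equation}
The first limit follows from convergence in $L^p_K$. The other two follow from $(F_3)$, because each integral involved has the form $\int|g_j|^{r-2}g_j\,h$, with $h\in L^r$ and with $g_j$ bounded in $L^r$ and a.e.\ convergent.

\begin{proof}[Proof of Proposition \ref{orbit}]
Suppose first that $u_n\wto0$. By \eqref{T}, H\"older's inequality, Proposition \ref{compact} and \eqref{R},
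\[
\norm{u_{n+1}}^p = G'(u_n)\,u_{n+1} \le o(1) + |u_n|_{\ps}^{\ps-1}\,|u_{n+1}|_{\ps} \le o(1) + \tfrac12\max\big\{\norm{u_n}^p,\norm{u_{n+1}}^p\big\}.
\]
Taking upper limits gives $\norm{u_n}\to0$, contrary to $\inf\Phi(u_n)>0$.

Hence there are indices $n_j\to\infty$ such that $u_{n_j}\wto u\ne0$ and $u_{n_j+1}\wto \tilde u$, and such that \eqref{weak} applies to both sequences. Passing to the limit in $A(u_{n_j+1})=G'(u_{n_j})$ gives $A(\tilde u)=G'(u)$. By \eqref{descent}, $\sum_n D(u_n,u_{n+1})\le\Phi(u_0)$. So Fatou's lemma gives $D(u,\tilde u)=0$, that is, $\tilde u=u$.
\end{proof}

The next lemma is used only for the strict positivity in Theorem \ref{thm1}. It is a version of a known minimum principle (cf.\ Brasco and Franzina \cite{BF}).

\begin{lemma} \label{positive}
If $\lambda\ge0$, every nontrivial solution $u\ge0$ of \eqref{eq} is positive a.e.
\end{lemma}

\begin{proof}
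Take $0\le\psi\in C_c^\infty(\R^N)$ and set $w_j=(\psi-ju)^+\in X$. Then $A(u)\,w_j=G'(u)\,w_j\ge0$. The $w_j$ decrease to $\psi\,\chi_{\{u=0\}}$, so $\int Vu^{p-1}w_j\,dx\to0$. Where $\delta u\ge0$ we have $\delta w_j\le|\delta\psi|$. By symmetry in $x$ and $y$, it follows that
\[
|\delta u|^{p-2}\,\delta u\ \delta w_j \le |\delta u|^{p-1}\,|\delta\psi| \in L^1(\nu).
\]
Fatou's lemma now yields
\[
0 \le \limsup_{j\to\infty}\, A(u)\,w_j \le -2\int_{\{u=0\}} \psi(x) \int_{\R^N} \frac{u(y)^{p-1}}{|x-y|^{N+sp}}\, dy\, dx .
\]
The inner integral is positive and $\psi$ is arbitrary, so $\{u=0\}$ is a null set.
\end{proof}

\section{Proofs} \label{proofs}

We may assume that $\lambda\ge0$. Indeed, if $\lambda<0$, replace $(V,\lambda)$ by $(V-\lambda K,0)$. Since $V\le V-\lambda K\le CV$, this preserves $(H)$, the space $X$, equation \eqref{eq} and the inequality $\lambda<\lambda_1$.

\begin{lemma} \label{cont}
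The map $T:X\to X$ is odd and continuous, and $Tu\ge0$ if $u\ge0$.
\end{lemma}

\begin{proof}
Oddness follows from uniqueness in \eqref{T}. If $u\ge0$, replacing $v$ by $|v|$ does not increase $\norm{v}^p/p-G'(u)\,v$, so the unique minimizer is nonnegative.

Let $u_j\to u$ and $v_j=Tu_j$. Since $\norm{v_j}^p=G'(u_j)\,v_j$, the $v_j$ are bounded. By \eqref{weak}, each weak subsequential limit $v$ satisfies $A(v)=G'(u)$, so $v_j\wto Tu$. Then $\norm{v_j}^p\to G'(u)\,Tu=\norm{Tu}^p$, and $v_j\to Tu$ by $(F_2)$.
\end{proof}

\begin{lemma} \label{noreturn}
There is $b>0$, independent of $\mu$, such that $\Phi(u)\le b$ and $\norm{Tu}\le R$ imply $\norm{u}\le R$.
\end{lemma}

\begin{proof}
There is nothing to prove unless $\norm{Tu}\le\norm{u}$. In that case $G'(u)\,u=A(Tu)\,u\le\norm{u}^p$, which reads
\[
\mu\,|u|_{q,L}^q + |u|_{\ps}^{\ps} \le Q := \norm{u}^p - \lambda\,|u|_{p,K}^p .
\]
It follows that $b\ge\Phi(u)\ge(1/p-1/q)\,Q$. On the other hand, \eqref{tail} with $\lambda\eps\le1/2$ and H\"older's inequality on $B$ give
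\[
\tfrac12\,\norm{u}^p \le Q + C\,|u|_{\ps}^p \le Q + C\,Q^{p/\ps}.
\]
So $\norm{u}\le R$ if $b$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
{\em Step 1: two subspaces.} Fix $\kappa\in(0,1)$, taking $\kappa>\lambda/\lambda_1$ if $\lambda<\lambda_1$. The set
\[
M = \big\{u\in X : \norm{u}\le1,\ \lambda\,|u|_{p,K}^p\ge\kappa\big\}
\]
does not contain $0$, and it is compact in $L^p_K$ by Proposition \ref{compact} and reflexivity. It is therefore covered by finitely many open sets $\{\ell_i\ne0\}$, $i=1,\dots,k$, with $\ell_i\in(L^p_K)^\ast$. If $\lambda<\lambda_1$, then $M$ is empty and we take $k=0$. Let $P=(\ell_1,\dots,\ell_k):X\to\R^k$. Since $\ker P$ misses $M$, we have $\lambda\,|u|_{p,K}^p\le\kappa\,\norm{u}^p$ on $\ker P$, and so
\begin{equation} \label{lower}
\Phi(u) \ge \frac{1-\kappa}{p}\,\norm{u}^p - C\mu\,\norm{u}^q - C\,\norm{u}^{\ps} \quad \text{if } Pu=0.
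\end{equation}

Let $E$ be the span of $k+1$ linearly independent nonnegative functions in $C_c^\infty(\R^N)$. All norms on $E$ are equivalent, so
\[
\sup_E\, \Phi \le \max_{t\ge0}\,\Big(C\,t^p-\frac{\mu}{q}\,t^q\Big) \to 0 \quad \text{as } \mu\to\infty.
\]
Choose $\mu^\ast(\lambda)>0$ such that $\Phi\le b$ on $E$ for all $\mu\ge\mu^\ast(\lambda)$, and fix such a $\mu$. By \eqref{lower} there are $\rho\in(0,R)$ and $a>0$ such that
\begin{equation} \label{sphere}
\Phi(u)\ge a \quad \text{if } Pu=0 \text{ and } \norm{u}=\rho.
\end{equation}

{\em Step 2: the starting point.} For $n\ge0$ consider the closed sets
\[
\Sigma_n = \big\{e\in E : \norm{T^ne}\le R,\ \Phi(T^ne)\ge a\big\}.
\]
For $e\in E$, \eqref{descent} gives $\Phi(T^{n+1}e)\le\Phi(T^ne)\le b$. Hence, by Lemma \ref{noreturn},
\begin{equation} \label{back}
\norm{T^{n+1}e}\le R \implies \norm{T^ne}\le R.
\end{equation}
Thus $\Sigma_0\supset\Sigma_1\supset\cdots$, and these sets are compact because $\Sigma_0$ is bounded.

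They are also nonempty. Indeed, $U=\{e\in E:\norm{T^ne}<\rho\}$ is open and symmetric and contains $0$ by Lemma \ref{cont}, and it is bounded by \eqref{back}. Theorem \ref{BU} provides $e\in\partial U$ with $P(T^ne)=0$. Since $\norm{T^ne}=\rho$, \eqref{sphere} shows that $e\in\Sigma_n$.

{\em Step 3: conclusion.} Pick $u_0\in\bigcap_n\Sigma_n$. Proposition \ref{orbit}, applied to the orbit of $u_0$, gives a nontrivial solution $u$. This proves Theorem \ref{thm2}.

If $\lambda<\lambda_1$, then $E$ is spanned by a single nonnegative function. The sets $\Sigma_n$ are symmetric, so we may pick $u_0\ge0$. Then the whole orbit is nonnegative by Lemma \ref{cont}. Hence $u\ge0$, and $u>0$ a.e.\ by Lemma \ref{positive}. This proves Theorem \ref{thm1}.
\end{proof}

\begin{remark}
Elements of $X$ are defined only a.e., but Theorem \ref{thm1} also holds in a pointwise sense: $u$ has positive essential infimum on every ball $B$. This follows by a standard truncation. Let $\psi\in C_c^\infty(\R^N)$ satisfy $\chi_B\le\psi\le1$. For $t\ge0$, put $w=(\psi-ju-t)^+$ and $m_j(t)=|\{w>0\}|$. Where $\delta w>0$ we have $j\,\delta u\le\delta\psi-\delta w$. Using symmetry, and treating the cases $|\delta w|\ge2|\delta\psi|$ and $|\delta w|<2|\delta\psi|$ separately, we get
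\[
j^{p-1}\,|\delta u|^{p-2}\,\delta u\ \delta w \le 4\,|\delta\psi|^p - 2^{1-p}\,|\delta w|^p .
\]
Integrate this over the pairs with $w(x)>0$ or $w(y)>0$. Since $A(ju)\,w\ge0$, and $(ju)^{p-1}w\le1$, we obtain $[w]^p\le C\,m_j(t)$ with $C$ independent of $j$ and $t$. By $(F_1)$,
\[
(t'-t)^{\ps}\,m_j(t') \le C\,m_j(t)^{\ps/p} \quad \text{for } t'>t\ge0.
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, a nonnegative nonincreasing function obeying this inequality vanishes at $t=C'\,m_j(0)^{s/N}$, where $C'$ depends only on $C$ and the exponents. As $u>0$ a.e., $m_j(0)\to0$. So $m_j(1/2)=0$ for large $j$, and then $u\ge1/(2j)$ a.e.\ in $B$.
\end{remark}

\end{document}
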